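# Schubert polynomials into keys, one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Assaf's formula for the expansion of a Schubert polynomial into key polynomials (Demazure characters). The proof removes the first column from a noncommutative generating function at the cost of a few Demazure operators. Iterating this step writes the generating polynomial of each Coxeter–Knuth class as a product of Demazure operators applied to a dominant monomial, which is a key polynomial by definition. The same identity shows that Assaf's lifting algorithm finds the Yamanouchi word, and it yields her weak Edelman–Greene correspondence.

## 1. The theorem and its history

### Words and polynomials

Words have letters in $\{1,\dots,n\}$. *Coxeter–Knuth equivalence* of reduced words is generated by three moves on consecutive letters:

$$qrp\equiv qpr,\qquad prq\equiv rpq\qquad(p<q<r),\qquad p\,(p+1)\,p\equiv(p+1)\,p\,(p+1).$$

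The moves preserve the permutation and the set of letters used. A *class* is an equivalence class of reduced words.

A *tableau* is a filling of a Young diagram that increases strictly along rows and up columns. Rows are numbered from the bottom. Its *row word* lists the rows from top to bottom, and the tableau is *reduced* if this word is.

For weak compositions of the same size, $b\ge a$ means $b_1+\dots+b_k\ge a_1+\dots+a_k$ for all $k$. The *slide polynomial* $\mathfrak F_a$ is the sum of the $x^b$ such that $b\ge a$ and $b$ refines $a$ once zero parts are deleted from both.

Cut a reduced word $\rho$ into maximal increasing runs $\rho^{(k)}|\cdots|\rho^{(1)}$, and put

$$h_k=\min\rho^{(k)},\qquad h_i=\min(\min\rho^{(i)},\,h_{i+1}-1).\tag{1}$$

If $h_1\le0$, then $\rho$ is *virtual*, $\operatorname{des}\rho=\varnothing$ and $\mathfrak F_\varnothing=0$. Otherwise $\operatorname{des}\rho$ has the part $|\rho^{(i)}|$ in position $h_i$ and zeros elsewhere. As in [A1], we take the formula of [BJS, ASe] as the definition of Schubert polynomials:

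$$\mathfrak S_w=\sum_{\rho\in R(w)}\mathfrak F_{\operatorname{des}\rho}.$$

Here $R(w)$ is the set of reduced words for $w\in S_{n+1}$, written in the order opposite to [BJS]. A nonvirtual word $\rho$ is *Yamanouchi* if $\operatorname{des}\sigma\ge\operatorname{des}\rho$ for all nonvirtual $\sigma\equiv\rho$.

The Demazure operators are $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The *key polynomials* are given by $\kappa_\lambda=x^\lambda$ for partitions $\lambda$, and

$$\pi_i\kappa_a=\begin{cases}\kappa_{s_ia}&\text{if }a_i>a_{i+1},\\ \kappa_a&\text{otherwise.}\end{cases}\tag{2}$$

### The lift

A *factorization* $T=(T_r|\cdots|T_1)$ is a sequence of increasing, possibly empty words, called *rows*, whose concatenation is reduced. Its *weight* is $(|T_1|,\dots,|T_r|)$.

The *two-row operation* $(\tau|\sigma)\mapsto(\tau'|\sigma')$ is defined as follows. Go through the letters $t$ of $\tau$ from right to left. Pair each with the largest letter $s\le t$ of $\sigma$ lying to the left of those already paired, and stop when there is none. Then:

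- $\tau'$ consists of the unpaired letters of $\tau$, followed by $\sigma$ with each paired letter replaced by its partner;
- $\sigma'$ consists of the paired letters of $\sigma$, each lowered by $1$ if it equals its partner.

The map $\operatorname{lift}_i$ applies this operation to nonempty rows $(T_{i+1}|T_i)$, unless that would change the first letter of $T_{i+1}$. In that case it is *blocked* and does nothing. This proviso is written out in [W, §3.2] and is implicit in the examples of the 2019 preprint of [A1]. It is needed: without it, $3|12$ would lift to the virtual word $13|2$.

The composite $\operatorname{lift}_{[i,j]}=\operatorname{lift}_j\circ\cdots\circ\operatorname{lift}_i$ is *faithful* on $T$ if every step changes the factorization. To compute $\operatorname{lift}(P)$, start from the rows of a reduced tableau $P$. Apply the faithful $\operatorname{lift}_{[i,j]}$ with $j$ maximal and then $i$ minimal, and repeat until none is faithful.

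### Standard key tableaux

The diagram of $a$ has $a_i$ left-justified cells in row $i$. The set $\operatorname{SKT}(a)$ consists of its bijective fillings by $1,\dots,N$ such that:

- rows decrease;
- if $i$ lies above $k>i$ in a column, then there is an entry greater than $i$ immediately right of $k$.

To define $\operatorname{des}$ of such a filling, cut $N,\dots,2,1$ into maximal runs in which each entry lies in a column strictly right of the previous entry. Replace every entry by its row index and apply (1) to these runs.

### Statement

We use two classical facts from Edelman and Greene [EG, §6].

**(EG1)** The class of a reduced word $\rho$ contains the row word of exactly one tableau, $P(\rho)$.

**(EG2)** If $\rho pq$ is reduced, the shapes of $P(\rho)$, $P(\rho p)$, $P(\rho pq)$ grow by one cell at a time. The second new cell is strictly right of the first if and only if $p<q$.

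**Theorem 1 (Assaf [A1]).** *Let $K$ be a class, with tableau $P$.*

**(a)** *There is a weak composition $a=a(K)$ with $\sum_{\rho\in K}\mathfrak F_{\operatorname{des}\rho}=\kappa_a$.*

**(b)** *The word of $\operatorname{lift}(P)$ is the unique Yamanouchi word in $K$, and $\operatorname{des}(\operatorname{lift}(P))=a$. Hence*

$$\mathfrak S_w=\sum_{\substack{\rho\in R(w)\\ \rho\text{ Yamanouchi}}}\kappa_{\operatorname{des}\rho}=\sum_{\substack{P\text{ a tableau with}\\ \text{row word in }R(w)}}\kappa_{\operatorname{des}(\operatorname{lift}(P))}.$$

**(c)** *Let $\rho\in K$ have length $N$. The diagrams $a(\cdot)$ of the classes of its prefixes grow by one cell at a time. Number the cells $N,\dots,1$ in order of appearance to get $\widetilde Q(\rho)$. Then $\widetilde Q:K\to\operatorname{SKT}(a)$ is a bijection preserving $\operatorname{des}$.*

The formula in (b) is the main result of [A1]. Part (c) says that her weak Edelman–Greene correspondence $\rho\mapsto(\operatorname{lift}(P(\rho)),\widetilde Q(\rho))$ is a $\operatorname{des}$-preserving bijection from $R(w)$ to pairs consisting of a Yamanouchi word for $w$ and a standard key tableau of the same shape.

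### Previous proofs

The key expansion of $\mathfrak S_w$, indexed by left nil keys, is due to Lascoux and Schützenberger [LS1, LS2]. The known routes to it are these.

- Reiner and Shimozono [RS] use Edelman–Greene insertion and the theory of left and right keys.
- Assaf [A2] uses weak dual equivalence, which combines a local-to-global theorem with a verification on short words. Her proof of (b) and (c) in [A1] rests on that theory. It is the only proof of these two parts that I know.
- Assaf and Schilling [ASc] use weak insertion and Demazure crystals on key tableaux. The papers [GMS] and [W] build on this work.
- Shimozono and Yu [SY] prove the K-theoretic generalization using Hecke insertion, a tableau formula for Lascoux polynomials, and a comparison of keys.

### What is new

The contribution is the proof, and in particular the column recursion of Lemma 3 and the resulting operator formula of Theorem 4. The proofs above compare reduced words with a tableau or crystal model of $\kappa_a$, whose theory must be developed first. Here the defining recursion (2) appears directly, so no such model is needed. Nor do we use dual equivalence, crystals, jeu de taquin, or left and right keys.

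Beyond the definitions, the only inputs are (EG1) and (EG2), neither of which involves flags or key polynomials. An explicit key expansion of $\mathfrak S_w$ is obtained in Section 2 without either of them. Fact (EG1) separates its terms by class, and (EG2) is used only for the statement about $\operatorname{des}$ in (c).

Several ingredients are borrowed. The noncommutative products come from [LS1, FS]. Lemma 2 is known (see [FG]), and the derivation of (5) is modelled on [FS]. That relaxing a flag corresponds to a Demazure operator is familiar from [RS, SY, W]. Lemma 3 is close in spirit to Magyar's formula [M] and to the peeling arguments of [BF]. Lemma 6 is Assaf's Lift Lemma, which we derive from the Edelman–Greene row bump. Lemmas 5 and 7 are standard properties of key polynomials. All of these lemmas are proved below.

## 2. Removing a column: proof of (a)

Let $\mathcal N$ be the ring with the classes as a $\mathbb Z$-basis. The product is concatenation when the result is reduced, and $0$ otherwise. Write $[\rho]$ for the image of a word and $u_p=[p]$.

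The variables $x_i$ commute with $\mathcal N$, and the $\pi_i$ act on $\mathcal N[x_1,x_2,\dots]$ coefficientwise. We have $\pi_i(1)=1$ and $\pi_i(x_{i+1})=0$. Moreover, $\pi_i$ commutes with left or right multiplication by anything symmetric in $x_i,x_{i+1}$.

A *column* is a possibly empty sequence of letters $C=(c_1<\dots<c_k)$. Put $u_C=u_{c_k}\cdots u_{c_1}$. The first Coxeter–Knuth move gives

$$[q\sigma p]=[qp\sigma]\qquad\text{if $p<q$ and $q\sigma$ is increasing.}\tag{3}$$

By repeated use of (3),

$$[c_k\sigma_k\cdots c_1\sigma_1]=u_C\,[\sigma_k\cdots\sigma_1]\qquad\text{if every $c_i\sigma_i$ is increasing.}\tag{4}$$

In particular, the row word of a tableau $P$ with columns $C_1,\dots,C_d$ has image $[P]=u_{C_1}\cdots u_{C_d}$.

The generating function of increasing words with letters at least $p$ is

$$A_p(x)=(1+xu_p)(1+xu_{p+1})\cdots(1+xu_n),\qquad A_{n+1}(x)=1.$$

**Lemma 2.** *The product $A_p(y)A_p(x)$ is symmetric in $x$ and $y$.*

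*Proof.* Use downward induction on $p$, starting from $p=n+1$. Put $u=u_p$ and $A=A_{p+1}$. For $q>p$ put $D_q=u_qu-uu_q$, and let $D=\sum_{q>p}D_q$.

The second move gives $D_qu_j=0$ for $p<j<q$. Also $D_qu_q=u_quu_q=uu_qu=uD_q$, where the middle terms both vanish unless $q=p+1$. Hence

$$D_qA(y)=D_q(1+yu_q)A_{q+1}(y)=(1+yu)D_qA_{q+1}(y).$$

Since $A(y)=1+y\sum_{q>p}u_qA_{q+1}(y)$, relation (3) gives

$$A(y)u=uA(y)+y\sum_{q>p}D_qA_{q+1}(y).$$

Multiplying on the left by $1+yu$ and using $u^2=0$, we get $A_p(y)u=(u+yD)A(y)$. Therefore

$$A_p(y)A_p(x)=A_p(y)(1+xu)A(x)=\bigl(1+(x+y)u+xyD\bigr)A(y)A(x),$$

which is symmetric by induction. ∎

Because $u_p^2=0$, we have $A_{p+1}(x_{i+1})=(1-x_{i+1}u_p)A_p(x_{i+1})$. Since $\pi_i(1-x_{i+1}u_p)=1$, Lemma 2 gives

$$\pi_i\bigl(A_{p+1}(x_{i+1})A_p(x_i)\bigr)=A_p(x_{i+1})A_p(x_i).\tag{5}$$

A *flag* is a sequence $B=(b_1\le\dots\le b_r)$ in $\{0,\dots,n\}$. Every column is a flag. Put

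$$G_B=A_{b_r+1}(x_r)\cdots A_{b_1+1}(x_1).$$

This counts, by class and weight, the factorizations $(T_r|\cdots|T_1)$ in which all letters of $T_i$ exceed $b_i$.

For a column $C=(c_1<\dots<c_k)$, write $B\prec C$ if $k\le r$ and $b_i<c_i$ for all $i\le k$. With $m(p)=\#\{j:b_j<p\}$, this says that $m(c_i)\ge i$ for all $i$. In that case define

$$\pi_{B,C}=\pi_{m(c_1)\leftarrow1}\,\pi_{m(c_2)\leftarrow2}\cdots\pi_{m(c_k)\leftarrow k},\qquad \pi_{m\leftarrow i}=\pi_{m-1}\cdots\pi_{i+1}\pi_i,$$

where $\pi_{i\leftarrow i}$ is the identity.

**Lemma 3 (column recursion).** *For every flag $B$,*

$$G_B=\sum_{C:\;B\prec C}u_C\;\pi_{B,C}\bigl(x_1\cdots x_{|C|}\,G_C\bigr).$$

*Proof.* Let $H_i(p)$ be the product of the factors $A_{\max(p,\,b_j+1)}(x_j)$ for $j=r,r-1,\dots,i$, in this order. Thus $H_1(1)=G_B$ and $H_i(n+1)=H_{r+1}(p)=1$.

Passing from $p$ to $p+1$ changes only the factors with $j\le m(p)$, which go from $A_p(x_j)$ to $A_{p+1}(x_j)$. So $H_i(p)=H_i(p+1)$ if $m(p)<i$. If $m(p)\ge i$, repeated use of (5) gives

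$$\begin{aligned}H_i(p)&=\pi_{m(p)\leftarrow i}\bigl(H_{i+1}(p+1)\,A_p(x_i)\bigr)\\&=H_i(p+1)+\pi_{m(p)\leftarrow i}\bigl(H_{i+1}(p+1)\,x_iu_pA_{p+1}(x_i)\bigr).\end{aligned}$$

The second equality holds because $H_i(p+1)$ is symmetric in $x_i,\dots,x_{m(p)}$. Telescoping, we obtain

$$H_i(q)=1+\sum_{\substack{q\le p\le n\\ m(p)\ge i}}\pi_{m(p)\leftarrow i}\bigl(H_{i+1}(p+1)\,x_iu_pA_{p+1}(x_i)\bigr).$$

Apply this to $H_1(1)$, calling the summation index $c_1$. Then apply it to $H_2(c_1+1)$, calling the index $c_2$, and so on. The operators introduced at step $i$ commute with multiplication by the factors already produced, since these involve only $x_1,\dots,x_{i-1}$. The result is

$$G_B=\sum_{C:\;B\prec C}\pi_{B,C}\bigl(x_ku_{c_k}A_{c_k+1}(x_k)\cdots x_1u_{c_1}A_{c_1+1}(x_1)\bigr).$$

By (4), the argument of $\pi_{B,C}$ is $x_1\cdots x_k\,u_CG_C$. ∎

**Theorem 4.** *For every flag $B$,*

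$$G_B=\sum_P\bigl(\pi_{B,C_1}\pi_{C_1,C_2}\cdots\pi_{C_{d-1},C_d}\,x^{\lambda}\bigr)\,[P].$$

*The sum is over tableaux $P$ with $B\prec C_1$, where $C_1,\dots,C_d$ are the columns of $P$ and $\lambda$ is its shape. The empty tableau contributes $1$.*

*Proof.* Iterate Lemma 3 until the empty column is chosen. The chains $C_1\prec\dots\prec C_d$ of nonempty columns are exactly the tableaux, and $d\le n$. The operators arising from the expansion of $G_C$ involve only $\pi_j$ with $j<|C|$, so they commute with $x_1\cdots x_{|C|}$. All these monomials can therefore be moved to the right, where they multiply to $x^\lambda$. ∎

By (2), every coefficient in parentheses is a single key polynomial. Fix a reduced tableau $P$ with $\ell$ rows and first column $c_1<\dots<c_\ell$. Define the rearrangement $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $\lambda$, and the weak composition $a$, by

$$\kappa_\alpha=\pi_{C_1,C_2}\cdots\pi_{C_{d-1},C_d}\,x^\lambda,\qquad a_{c_i}=\alpha_i,\qquad a_j=0\ \text{ for }j\notin C_1.\tag{6}$$

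**Proof of Theorem 1(a).** Take $B=(0,1,\dots,n-1)$ and write $G=G_B$. Here $m(p)=p$, so $B\prec C_1$ always holds. The operator $\pi_{B,C_1}$ moves $\alpha_\ell,\dots,\alpha_1$ in turn past zeros to positions $c_\ell,\dots,c_1$. Thus $P$ contributes $\kappa_a[P]$ to $G$.

On the other hand,

$$G=\sum_{\rho\text{ reduced}}\mathfrak F_{\operatorname{des}\rho}\,[\rho].$$

To see this, record a factorization of $\rho$ by labelling each letter with its row. The labels are positive, decrease weakly, decrease strictly between runs, and do not exceed their letters. Given the other conditions, the last says that the labels on $\rho^{(i)}$ are at most $h_i$. This is impossible if $\rho$ is virtual. Otherwise, the labelling is determined by its weight $b$. Strictness between runs is then the refinement condition in $\mathfrak F_{\operatorname{des}\rho}$, and the bound is the condition $b\ge\operatorname{des}\rho$.

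Comparing coefficients and summing over the classes in $R(w)$ already expands $\mathfrak S_w$ into the key polynomials given by (6). By (EG1), each class receives exactly one of them. ∎

**Example.** The tableau $P=69|378|2359|12456$ from [A1] has columns $1236$, $2379$, $458$, $59$, $6$. The four operators in (6) are $\pi_3$, $\pi_1$, $\pi_2$ and the identity. So $\kappa_\alpha=\pi_3\pi_1\pi_2\,x^{(5,4,3,2)}=\kappa_{(3,5,2,4)}$ and $a=(3,5,2,0,0,4)$. This agrees with $\operatorname{lift}(P)=6789|38|23456|124$.

## 3. The lift: proof of (b)

**Lemma 5.** *The polynomial $\kappa_a$ is $x^a$ plus a combination of monomials $x^b$ with $b>a$. In particular, key polynomials are linearly independent.*

*Proof.* Induct on $\sum ia_i$, the case $a=0$ being trivial. If the nonzero parts of $a$ are exactly $a_1,\dots,a_k$, use $\kappa_a=x_1\cdots x_k\,\kappa_{(a_1-1,\dots,a_k-1)}$.

Otherwise $a_i=0<a_{i+1}$ for some $i$, and $\kappa_a=\pi_i\kappa_{s_ia}$. The operator $\pi_i$ changes only the $i$th partial sum of an exponent, and the $i$th partial sum of $a$ equals the $(i-1)$st. So if $b\ge s_ia$, all exponents of $\pi_ix^b$ are $\ge a$. The exponent $a$ can arise only if $b$ agrees with $a$ outside positions $i,i+1$. This forces $b=s_ia$, and then $x^a$ has coefficient $1$. ∎

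**Lemma 6.** *The two-row operation turns a factorization $(\tau|\sigma)$ into a factorization $(\tau'|\sigma')$ with $\tau'\sigma'\equiv\tau\sigma$.*

*Proof.* Let $U=VsW$ be increasing and $tU$ reduced, where $s$ is the largest letter of $U$ with $s\le t$. We claim that

$$t\,VsW\equiv VtW\cdot\min(s,t-1).$$

If $s<t$, the second move and (3) give $tVsW\equiv VtsW\equiv VtWs$. If $s=t$, reducedness forces $V=V_0\,(t-1)$. The second move, the third move and (3) then give

$$tVtW\equiv V_0\,t\,(t-1)\,t\,W\equiv V\,t\,(t-1)\,W\equiv VtW\,(t-1).$$

Apply the claim to the paired letters $t$ of $\tau$ from right to left, starting with $U=\sigma$ and replacing $U$ by the increasing word $VtW$ each time. At each step $s$ is the partner of $t$, because the letters already inserted exceed $t$. Both $s$ and $t$ strictly decrease from step to step, so the emitted letters form an increasing word, which is $\sigma'$. The unpaired letters of $\tau$ are smaller than all letters of the final $U$, and together with it they form $\tau'$. ∎

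In [A1] the lowered letters are described as strings $z+1,z+2,\dots$ of letters equal to their partners that follow an unpaired letter $z$. This agrees with our description. As just seen, a letter $t$ equal to its partner is preceded in $\sigma$ by $t-1$, and that letter is either unpaired or equal to its own partner.

**Proof of Theorem 1(b).** Keep the notation (6). All factorizations below have $\ell$ rows and word in $K$.

*Step 1: four consequences of Theorem 4.*

1. Every nonvirtual $\rho\in K$ has $\operatorname{des}\rho\ge a$, with equality for at most one $\rho$.
2. Each rearrangement $\beta$ of $\lambda$ is the weight of exactly one factorization $T^\beta$.
3. No factorization has a weight $\beta'$ that agrees with such a $\beta$ outside positions $i,i+1$ and has $\beta'_i<\min(\beta_i,\beta_{i+1})$.
4. All letters in row $i$ of $T^\alpha$ are at least $c_i$.

Fact 1 follows from (a) and Lemma 5, since $\mathfrak F_b$ has nonnegative coefficients and contains $x^b$.

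For Facts 2 and 3, take the flag $B=(0,\dots,0)$ of length $\ell$. The coefficient of $K$ in $G_B$ counts all factorizations by weight. It is symmetric by Lemma 2, and by Theorem 4 it equals $\kappa_\gamma$ for a rearrangement $\gamma$ of $\lambda$. By Lemma 5, $x^\gamma$ has coefficient $1$, and $\gamma$ is not an interior point of a segment joining two exponents. By symmetry the same holds for $\beta$. This proves Fact 2. It also proves Fact 3, since $\beta$ would lie strictly between $\beta'$ and $s_i\beta'$.

For Fact 4, take the factorization that accounts for the term $x^aK$ in $G$ and delete its empty rows.

*Step 2: a single lift.* Apply the two-row operation to rows $i+1$ and $i$ of $T^\beta$. The length of the new row $i$ is the number of pairs. By Lemma 6 and Fact 3, this number is $\min(\beta_i,\beta_{i+1})$.

If $\beta_i\le\beta_{i+1}$, the result is therefore $T^\beta$ again. If $\beta_i>\beta_{i+1}$, the whole upper row is paired and the result is $T^{s_i\beta}$. In the second case we call $\beta\to s_i\beta$ a *swap*. A swap lowers the $i$th partial sum and fixes the others.

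Call $T^\beta$ *anchored* if row $j$ begins with $c_j$ for every $j$. For example, $P=T^\lambda$ is anchored. Consider a swap at $i$ on an anchored $T^\beta$.

- If the first letter $c_i$ of row $i$ is paired, its partner is $c_{i+1}>c_i$. Then $\operatorname{lift}_i(T^\beta)=T^{s_i\beta}$, and this is anchored.
- If $c_i$ is unpaired, the two-row operation moves it to the front of row $i+1$. Then $\operatorname{lift}_i$ is blocked.

*Step 3: which lifts are possible.*

**(i)** *Every factorization reached from $P$ by lifts is an anchored $T^\beta$ with $\beta\ge\alpha$.*

It is an anchored $T^\beta$ by Step 2. Its rows are therefore its runs, and its $\operatorname{des}$ has $\beta_j$ in position $c_j$. Now apply Fact 1.

**(ii)** *If $T^\beta$ is anchored and a sequence of swaps leads from $\beta$ to $\alpha$, none of the corresponding lifts is blocked.*

Suppose the first blocked lift is $\operatorname{lift}_i$. Perform all the two-row operations regardless, ending at $T^\alpha$. At the blocked step, $c_i$ enters row $i+1$. The set of letters occurring above row $i$ never shrinks, because $\tau'$ contains all letters of $\tau$ and equivalent words use the same letters. So $c_i$ occurs above row $i$ in $T^\alpha$, contradicting Fact 4.

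*Step 4: the algorithm sorts $\lambda$ into $\alpha$ from the right.* We show that each round starts from some $T^\beta$ with

$$\beta=(\beta_1\ge\dots\ge\beta_m,\ \alpha_{m+1},\dots,\alpha_\ell).$$

This holds initially. Take $m$ minimal. The partial sums of $\beta$ and $\alpha$ agree from index $m$ on, so by (i) no faithful sequence of lifts uses $\operatorname{lift}_j$ with $j\ge m$. In particular, if $m=0$ the algorithm stops at $T^\alpha$.

If $m>0$, then $\beta_m$ is the least of $\alpha_1,\dots,\alpha_m$ and differs from $\alpha_m$. Let $i$ be the last index below $m$ with $\beta_i=\alpha_m$. The swaps at $i,\dots,m-1$ carry this entry to position $m$ and give a composition of the same form with smaller $m$. Repeating this would lead to $\alpha$, so $\operatorname{lift}_{[i,m-1]}$ is faithful by (ii).

A faithful $\operatorname{lift}_{[g,m-1]}$ with $g<i$ would carry an entry $\beta_g>\beta_i=\alpha_m$ to position $m$. That would violate (i) at the $(m-1)$st partial sum. So the algorithm chooses $[i,m-1]$, as required.

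Hence $\operatorname{lift}(P)=T^\alpha$. It is anchored, so its $\operatorname{des}$ is $a$. By Fact 1, its word is the unique Yamanouchi word in $K$. ∎

## 4. The correspondence: proof of (c)

Let $J(a)$ be the set of $j$ such that $a_j>0$ and $a_j\notin\{a_1,\dots,a_{j-1}\}$. Let $e_j$ be the $j$th unit vector. We use an extra variable $x_0$ and the corresponding operator $\pi_0$.

**Lemma 7.** *Modulo $x_0^2$,*

$$\kappa_{(0,a)}(x_0,x_1,\dots)=\kappa_a+x_0\sum_{j\in J(a)}\kappa_{a-e_j}.$$

*Proof.* If $a_i>a_{i+1}$, then $J(s_ia)=s_iJ(a)$, and the $i$th entry of each $a-e_j$ is at least its $(i+1)$st. So $\pi_i$ carries the formula for $a$, term by term, to the formula for $s_ia$. We may therefore assume that $a$ is a partition $\lambda$ with $\ell$ nonzero parts.

For a maximal block $\lambda_j=\dots=\lambda_k>0$ of equal parts,

$$\kappa_{\lambda-e_j}=\pi_j\cdots\pi_{k-1}x^{\lambda-e_k}=x^\lambda(x_j^{-1}+\dots+x_k^{-1}).$$

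So the right side of the lemma is $x^\lambda\bigl(1+x_0\sum_{j\le\ell}x_j^{-1}\bigr)$.

We induct on $\ell$, the case $\ell=0$ being trivial. The left side is $\pi_0(x_0^{\lambda_1}g)$, where

$$g=\kappa_{(0,\lambda_2,\dots,\lambda_\ell)}(x_1,x_2,\dots)=\sum_{k=0}^{\lambda_1}x_1^k\,g_k(x_2,x_3,\dots).$$

The bound on $k$ holds because Demazure operators do not increase the largest exponent. Now $\pi_0(x_0^{\lambda_1}x_1^k)=\sum_{j=k}^{\lambda_1}x_0^jx_1^{\lambda_1+k-j}$. So modulo $x_0^2$ the left side is $x_1^{\lambda_1}\bigl(g_0+x_0(g_0/x_1+g_1)\bigr)$. By induction, $g_0=x_2^{\lambda_2}\cdots x_\ell^{\lambda_\ell}$ and $g_1=g_0\sum_{j=2}^\ell x_j^{-1}$, which gives the result. ∎

**Proof of Theorem 1(c).** Apply Theorem 4 to the flag $(0,0,1,\dots,n-1)$, with variables $x_0,\dots,x_n$. Now $m(p)=p+1$, so the coefficient of $K$ in $G\cdot A_1(x_0)$ is $\kappa_{(0,a)}$. Taking the coefficient of $x_0$ and using Lemma 7, we get

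$$\sum_{(L,p):\ Lu_p=K}\kappa_{a(L)}=\sum_{j\in J(a)}\kappa_{a-e_j},$$

where $L$ ranges over classes and $p$ over letters. By linear independence, $(L,p)\mapsto a(L)$ is a bijection from these pairs onto $\{a-e_j:j\in J(a)\}$.

For $N>0$, the class $K$ is the disjoint union of the sets $\{\sigma p:\sigma\in L\}$ over these pairs. By induction on $N$, recording the diagrams of the prefixes is a bijection from $K$ to the chains

$$0=a^{(0)},a^{(1)},\dots,a^{(N)}=a,\qquad a^{(k-1)}=a^{(k)}-e_j\ \text{ for some }j\in J(a^{(k)}).$$

Number the cells $N,\dots,1$ in order of appearance. The chains become the fillings with decreasing rows such that, for each $i$, no row below $i$ has the same number of entries $\ge i$ as the row of $i$. A lower row violates this exactly when it has an entry $k>i$ in the column of $i$ and no entry greater than $i$ immediately to its right. So these fillings are precisely $\operatorname{SKT}(a)$.

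It remains to compare $\operatorname{des}$. The diagram of a class is a row rearrangement of the shape of its tableau, so each new cell lies in the same column in both. By (EG2), the runs of $\widetilde Q(\rho)$ correspond to the runs of $\rho$.

The numbers $h_i$ in (1) do not change if $\min\rho^{(i)}$ is replaced by the minimum over the whole prefix $\rho^{(k)}\cdots\rho^{(i)}$. The same holds for the row indices of $\widetilde Q(\rho)$. Finally, the least letter of a prefix is the corner entry of its tableau, and by (6) this is the index of the lowest nonempty row of its diagram. So $\rho$ and $\widetilde Q(\rho)$ have the same $h_i$, and hence the same $\operatorname{des}$. ∎

Parts (a) and (c) give $\kappa_a=\sum_{T\in\operatorname{SKT}(a)}\mathfrak F_{\operatorname{des}T}$ for $a=a(K)$. Theorem 1 therefore also holds when this sum is taken as the definition of $\kappa_a$, as it is in [A1].

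## 5. A remark on K-theory

Replace $\mathcal N$ by the algebra over $\mathbb Z[\xi]$ with the braid and commutation relations and $u_p^2=\xi u_p$. Replace $\pi_i$ by $f\mapsto\pi_i((1+\xi x_{i+1})f)$, so that (2) defines the Lascoux polynomials. The new operator still fixes $1$ and commutes with symmetric factors.

Relation (3) still holds. Fomin and Kirillov [FK] showed that Lemma 2 holds in this algebra, and that the coefficients of $G$ in the permutation basis are the Grothendieck polynomials. Equation (5) follows as before from

$$(1+\xi y)A_{p+1}(y)=\bigl(1+y(\xi-u_p)\bigr)A_p(y).$$

The proofs of Lemma 3 and Theorem 4 use nothing else. They therefore also show that a Grothendieck polynomial is an $\mathbb N[\xi]$-combination of Lascoux polynomials, indexed by increasing tableaux. This was first proved by Shimozono and Yu [SY].

## References

[A1] S. Assaf, *A generalization of Edelman–Greene insertion for Schubert polynomials*, Algebr. Comb. 4 (2021), 359–385; arXiv:1903.05802.

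[A2] S. Assaf, *Weak dual equivalence for polynomials*, arXiv:1702.04051.

[ASc] S. Assaf and A. Schilling, *A Demazure crystal construction for Schubert polynomials*, Algebr. Comb. 1 (2018); arXiv:1705.09649.

[ASe] S. Assaf and D. Searles, *Schubert polynomials, slide polynomials, Stanley symmetric functions and quasi-Yamanouchi pipe dreams*, Adv. Math. 306 (2017).

[BF] J. Blasiak and S. Fomin, *Noncommutative Schur functions, switchboards, and Schur positivity*, arXiv:1510.00657.

[BJS] S. Billey, W. Jockusch and R. Stanley, *Some combinatorial properties of Schubert polynomials*, J. Algebraic Combin. 2 (1993).

[EG] P. Edelman and C. Greene, *Balanced tableaux*, Adv. Math. 63 (1987), 42–99.

[FG] S. Fomin and C. Greene, *Noncommutative Schur functions and their applications*, Discrete Math. 193 (1998).

[FK] S. Fomin and A. N. Kirillov, *Grothendieck polynomials and the Yang–Baxter equation*, Proc. FPSAC, DIMACS, 1994.

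[FS] S. Fomin and R. Stanley, *Schubert polynomials and the nilCoxeter algebra*, Adv. Math. 103 (1994).

[GMS] S. Gold, E. Milićević and Y. Sun, *Crystal chute moves on pipe dreams*, arXiv:2403.07204.

[LS1] A. Lascoux and M.-P. Schützenberger, *Tableaux and noncommutative Schubert polynomials*, Funct. Anal. Appl. 23 (1989).

[LS2] A. Lascoux and M.-P. Schützenberger, *Keys & standard bases*, in Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer, 1990.

[M] P. Magyar, *Schubert polynomials and Bott–Samelson varieties*, Comment. Math. Helv. 73 (1998).

[RS] V. Reiner and M. Shimozono, *Key polynomials and a flagged Littlewood–Richardson rule*, J. Combin. Theory Ser. A 70 (1995), 107–143.

[SY] M. Shimozono and T. Yu, *Grothendieck-to-Lascoux expansions*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2106.13922.

[W] J. Wen, *Demazure crystals for flagged key polynomials*, Electron. J. Combin. 32 (2025), no. 1; arXiv:2309.17025.
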